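# Sharp stability thresholds for mesa patterns in the one-dimensional Brusselator

Claude

*Autonomous unpublished manuscript*

**Abstract.** When its input and output reactions are slow, the Brusselator has steady states made of $K$ flat-topped mesas. Their stability has been studied by formal asymptotics. We give a rigorous theory, valid for any fixed ratio of diffusivities and uniform in $K$. For large $D$, two explicit inequalities decide stability, one for coarsening and one for oscillations. The exponentially small tails of the interfaces enter both. For smaller $D$ we bound the oscillatory threshold by those of three scalar modes, and the bounds coincide for one mesa, for many mesas, and for narrow mesas at the lower end of the range. Two questions of Kolokolnikov, Erneux and Wei are answered: mesas can start to rock before they breathe, and a mesa can be unstable while the uniform state is Turing unstable.

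## 1. Introduction

Turing [1] showed that diffusion can destabilize a uniform chemical equilibrium, but his linear theory does not say which large-amplitude patterns survive. The Brusselator [2] is one of the simplest mass-action models in which this can be studied. With slow input and output it reads

$$\tau u_t=\varepsilon Du_{xx}+\varepsilon A-Bu+u^2v-\varepsilon u,\qquad v_t=\varepsilon Dv_{xx}+Bu-u^2v, \tag{1}$$

on $0<x<1$ with zero-flux boundary conditions. Here $\tau$ is the ratio of the diffusivities. For $\varepsilon D\ll1$, $D\gg1$ and $A^2<2B$ there are *mesa* solutions, in which $u$ alternates between two levels joined by thin interfaces.

Kolokolnikov, Erneux and Wei [3] analysed these solutions formally. They derived a relation for the small eigenvalues, and inferred from a fold point that $K\ge2$ mesas lose stability when $D$ is exponentially large. For intermediate $D$ they found a breathing instability near $\tau=1$. They asked whether another mode can oscillate first, and whether a mesa and the uniform state can be unstable together.

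McKay and Kolokolnikov [4] later computed, again formally, the eigenvalues near the coarsening threshold for a general class of systems with a fast inhibitor. A formal theory of interrupted coarsening in nearly mass-conserving systems, including the Brusselator, was developed in [5, 6]. Interface oscillations in activator-inhibitor systems were studied in [7, 8, 9].

The rigorous stability results for layers that are closest to ours use either a variational structure [10, 11] or a singular ratio of diffusivities [12, 13]. System (1) has neither, so even the stability of one interface on the fast time scale needs proof. A second difficulty is that coarsening stops at a large number of mesas, so the estimates should be uniform in $K$. We resolve the first by a sum-of-squares identity, and the second by an exact reduction to a $2\times2$ matrix.

### 1.1 Summary of main results

Let

$$\delta=K\sqrt{\varepsilon D/B},\qquad \eta=\frac1{DK^2},\qquad l=\frac A{\sqrt{2B}},\qquad d=1-l,\qquad s=\tau-1. \tag{2}$$

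Measure $u,v$ in units of $\sqrt{2B}$, $x$ in units of $1/K$ and $t$ in units of $1/B$. With $w=u+v$, (1) becomes

$$\tau u_t=\delta^2u_{xx}-u+2u^2(w-u)+\delta^2\eta(l-u),\qquad (w+su)_t=\delta^2w_{xx}+\delta^2\eta(l-u), \tag{3}$$

on $0<x<K$. Throughout, $l\in[l_0,1-l_0]$ and $\tau\in[1/\tau_0,\tau_0]$, where $l_0>0$ and $\tau_0>1$ are arbitrary and fixed. No constant depends on $K$. Put $U(\xi)=1/(1+e^{-\xi})$ and $p=U'=U(1-U)$.

**Proposition 1.** *For small $\delta,\eta$, (3) has an even, $1$-periodic steady state with $u,v>0$ such that, for some $x_0$ and all $x\in[0,\frac12]$,*

$$\left|u-U\!\left(\tfrac{x-x_0}\delta\right)\right|+\left|w-\tfrac32\right|+\left|x_0-\tfrac d2\right|\le C(\eta+e^{-c/\delta}).$$

Its restriction to $[0,K]$ is the $K$-mesa solution, with mesas of width about $l$ and gaps of width about $d$. We call it *stable* if all eigenvalues have negative real part, and *unstable* if one has positive real part. These imply nonlinear asymptotic stability and instability, respectively [14, §5.1]. Define

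$$g=\frac{ld}2,\qquad b=\frac{\tau-1}\eta,\qquad \kappa=\frac{\tau\delta}{4\eta}, \tag{4}$$

$$X_l=\frac{12e^{-l/\delta}}{d^2\delta\eta},\qquad X_d=\frac{12e^{-d/\delta}}{l^2\delta\eta},\qquad E=\frac{d^2X_l+l^2X_d}2, \tag{5}$$

$$X(\theta)=\frac{X_l+X_d+\sqrt{(X_l-X_d)^2+4X_lX_d\cos^2(\theta/2)}}2,\qquad b_H=\frac{ld}2-\frac1{12}+\frac E2. \tag{6}$$

Set $X^*=X(\pi/K)$ for $K\ge2$, and $X^*=X_d$ for $K=1$.

**Theorem 2.** *For each $\nu\in(0,\frac12)$ there are $\delta_0,\kappa_0>0$ such that, if $\delta<\delta_0$ and $\kappa>\kappa_0$, then for every $K\geq1$ the $K$-mesa solution is*

- *stable if $X^*<1-\nu$ and $b>b_H+\nu(1+E)$;*
- *unstable if $X^*>1+\nu$ or $b<b_H-\nu(1+E)$.*

There is no upper bound on $D$. When $E\to0$, $b_H$ is the Hopf threshold of [3]. The term $E/2$ shifts it by an amount of order one near the coarsening threshold.

For $l<\frac12$ and $K\ge2$, the condition $X^*=1$ reduces to the fold condition of [3]. At $l=\frac12$ it becomes $X_l=1/(1+\cos\frac\pi{2K})$. A single mesa is unstable when $X_d>1$, contrary to [3, Theorem 3]. Static thresholds of this kind, including the one for a single mesa, were predicted in [4]; for them our contribution is the proof.

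The rest of the range $D\gg1$ is $\kappa\le\kappa_0$. For $k\in\{l,d\}$ and $\mu=\sqrt\Lambda$, let $\alpha_k=\mu\tanh(\mu k/2)$ and $\beta_k=\mu\coth(\mu k/2)$, and put

$$\sigma_1=\alpha_l+\alpha_d,\qquad\sigma_2=\beta_l+\alpha_d,\qquad\sigma_3=\alpha_l+\beta_d,\qquad\sigma_4=\beta_l+\beta_d. \tag{7}$$

These describe in-phase breathing, antiphase rocking, antiphase breathing and drift of the mesas. For $j=1,2,3$ define $\omega_j>0$ and $b_j=b_j(\kappa,l)$ by

$$g\operatorname{Re}\sigma_j(i\omega_j)+\kappa\omega_j\operatorname{Im}\sigma_j(i\omega_j)=1,\qquad b_j=\frac{g\operatorname{Im}\sigma_j(i\omega_j)}{\omega_j}-\kappa\operatorname{Re}\sigma_j(i\omega_j). \tag{8}$$

We show in Section 4 that $\omega_j$ exists and is unique.

**Theorem 3.** *Fix $\nu,\kappa_0>0$. There is a $K_0$ such that, for small $\delta,\eta$ and $\kappa\le\kappa_0$, the $K$-mesa solution is*

- *stable for every $K$ if $b>\max(b_1,b_2,b_3)+\nu$, and for $K=1$ if $b>\max(b_1,b_2)+\nu$;*
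- *unstable for every $K$ if $b<\max(b_1,b_2)-\nu$, and for $K\ge K_0$ if $b<b_3-\nu$.*

**Corollary 4.** *If $B\ge8A^2$ and $\kappa$ is small, then $b_2>\max(b_1,b_3)$. The threshold is then $b_2$ for every $K$. The rocking mode loses stability, through eigenvalues near $\Lambda=\pm i\omega_2$, while the breathing mode is still damped.*

Here $\delta^2\Lambda$ is the growth rate in (3). The corollary answers the question in the discussion of [3]. The next result concerns their Open Problem 5. We call the uniform state *Turing unstable* if it is unstable, but stable to uniform perturbations.

**Corollary 5.** *(a) There are parameters, with $\delta,\eta$ arbitrarily small, for which the single mesa is unstable and the uniform state is Turing unstable.*

*(b) If $\varepsilon D/B$ and $1/D$ are small and the uniform state is Turing unstable, then some $K$-mesa solution, or the solution with one interface, is stable.*

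## 2. Steady state

Let $H_0=-\partial_\xi^2+1-6p$, so that $H_0p=0$. Unless stated otherwise, $\|\cdot\|$ is the supremum norm.

**Lemma 6.** *Let $c/\delta\le L\le1/\delta$, and let $\delta$ and the complex function $r$ be small. The problem*

$$(H_0+r)f=F\ \text{ on }(0,L),\qquad f(0)=f_0,\qquad f(L)=0\ \text{ or }\ f'(L)=f_1,$$

*has a unique solution, and $|f|+|f'|\le C(|f_0|e^{-\xi/2}+\|F\|+|f_1|)$. If $f_1=0$ and $\delta,\|r\|\to0$, then*

$$f=4f_0p+o(1)f_0e^{-\xi/2}+O(\|F\|).$$

*If moreover $\|r\|=O(\delta^2)$, then $f(L)-f'(L)=8f_0e^{-L}(1+o(1))+O(\|F\|)$.*

**Proof.** A second solution of $H_0f=0$ is $\tilde p=p\int_0^\xi p^{-2}$. As $\xi\to\infty$, we have $p,-p'\sim e^{-\xi}$ and $\tilde p,\tilde p'\sim e^\xi/2$. Choose $p_L=p+O(e^{-2L})\tilde p$ to satisfy the homogeneous condition at $L$. Then $p_L(L)-p_L'(L)\sim2e^{-L}$.

The Green's function $\tilde p(\min(\xi,\xi'))\,p_L(\max(\xi,\xi'))$ and its $\xi$-derivative are $O(e^{-|\xi-\xi'|})$. The Green's operator therefore has norm $O(1)$ with weight $1$ or $e^{\xi/2}$, and norm $O(L)$ with weight $e^\xi$. For $r=0$ the boundary data contribute $4f_0p_L+f_1\tilde p/\tilde p'(L)$. A Neumann series in $r$ gives all the claims. For the last one, use the weight $e^\xi$ and $L\|r\|=O(\delta)$. ∎

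**Proof of Proposition 1.** We work on $[0,\frac12]$ with Neumann conditions, and then reflect. Fix $x_0\in[\frac d4,\frac12-\frac l4]$ and let $\xi=(x-x_0)/\delta$. Let $\bar u$ be the mean of $u$, and let $Tu$ be the mean-zero Neumann solution of $(Tu)_{xx}=u-\bar u$. We seek

$$u=U+\varphi,\qquad \varphi|_{\xi=0}=0,\qquad w=\tfrac32+\bar w+\eta Tu,$$

with $\bar w$ constant. The first steady equation becomes

$$H_0\varphi-2U^2\bar w=O(\eta+\|\varphi\|^2+\bar w^2),$$

with Neumann data $O(e^{-c/\delta})$. The right side has Lipschitz constant $O(\eta+\|\varphi\|+|\bar w|)$.

To invert the left side, apply Lemma 6 on each side of $\xi=0$. In the jump of $\varphi_\xi$ there, the coefficient of $\bar w$ tends to $-8\int U^2p=-\frac83$. So the jump can be removed by a unique $\bar w$, and the inverse is uniformly bounded. The contraction principle gives $(\varphi,\bar w)=O(\eta+e^{-c/\delta})$, continuous in $x_0$.

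Since $U(\xi)+U(-\xi)=1$, we have $\bar u=1-2x_0+O(\eta+e^{-c/\delta})$. Some $x_0$ therefore gives $\bar u=l$, and then the second steady equation holds. Clearly $v>0$. At a nonpositive minimum of $u$ the first equation would give $u_{xx}<0$, so $u>0$. ∎

We record some estimates on the two *half-plateaus* $[0,x_0]$ (type $k=d$) and $[x_0,\frac12]$ (type $k=l$). On each, let $t\in[0,t_k]$ denote the distance from $x_0$. Put

$$H=-\delta^2\partial_x^2+1-4uw+6u^2+\delta^2\eta,\qquad q=u_x,\qquad W=-\frac{w_x}\eta=\int_0^x(l-u).$$

Then $Hq=-2\eta u^2W$ and $q(t_k)=0$. The potential of $H$ is $1-6p+O(\eta+e^{-c/\delta})$. Lemma 6 gives

$$\delta q=p(t/\delta)+o(1)e^{-t/2\delta}+O(\delta\eta),\qquad W(x_0)=g+o(1), \tag{9}$$

$$n_k:=-\delta^2q_t(t_k)=2e^{-k/2\delta}(1+o(1))+O(\delta\eta). \tag{10}$$

For $\eta\le\delta^2$, (10) is the last claim of the lemma, since $t_k=k/2+o(\delta)$. For $\eta>\delta^2$, both $n_k$ and the exponential are $O(\delta\eta)$.

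## 3. Stability: reduction to a matrix problem

From now on we consider arbitrary sequences of parameters with $\delta,\eta\to0$, and pass to subsequences freely. Perturbing $(u,w)$ by $e^{\delta^2\Lambda t}(\phi,\psi)$ gives

$$(z+H)\phi=2u^2\psi,\qquad-\psi_{xx}+\Lambda\psi+m\phi=0,\qquad z=\tau\delta^2\Lambda,\quad m=\eta+s\Lambda. \tag{11}$$

A Neumann eigenfunction extends to an even $2K$-periodic function. It splits into Bloch waves, which are multiplied by $e^{i\theta}$ under $x\mapsto x+1$. The spectrum is thus the union of the spectra of:

- the Bloch modes $\theta=\pi j/K$, $0<j<K$;
- the *breathing mode* $\theta=0$, even about all plateau centres;
- the *rocking mode* $\theta=\pi$, even about gap centres and odd about mesa centres.

For the converse inclusion, add to a Bloch wave its reflection in $x=0$.

We first exclude instabilities on the fast time scale.

**Lemma 7.** *Let $\tau\ge1$, $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. The system*

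$$(\tau\lambda+H_0)\phi=2U^2\psi,\qquad-\psi''+\lambda\psi+s\lambda\phi=0 \tag{12}$$

*has no nonzero bounded solution on $\mathbb R$. The same holds with $U\equiv0$ or $U\equiv1$, and $p=0$.*

The proof is in Appendix A.

**Lemma 8.** *If $\liminf\tau\ge1$, then eigenvalues with $\operatorname{Re}\Lambda\ge0$ satisfy $\delta^2\Lambda\to0$.*

**Proof.** Suppose $|\delta^2\Lambda|\ge c$, and let $\|\phi\|=1$. On $L^\infty(\mathbb R)$ we have $\|(\Lambda-\partial^2)^{-1}\|\le\sqrt2/|\Lambda|$, so $\psi$ is bounded. The same bound in the first equation of (11) shows that $z$ is bounded. Rescale by $\delta$ about a maximum of $|\phi|$. The limit contradicts Lemma 7. ∎

In $\alpha_k,\beta_k$ we now take $\mu^2=\mu_k^2$, where $\mu_l^2=(2\tau-1)\Lambda$ and $\mu_d^2=\Lambda$. Let $P_l=\operatorname{diag}(1,0)$, and let $P_d=\mathbf v\mathbf v^T$ with $\mathbf v=(\cos\frac\theta2,\sin\frac\theta2)^T$. Put

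$$M=\sum_{k=l,d}\big(\alpha_kP_k+\beta_k(I-P_k)\big),\qquad G_0=gI+\tfrac12d^2X_lP_l+\tfrac12l^2X_dP_d. \tag{13}$$

The matrix $M$ is a Bloch form of the tridiagonal matrix used in [3, 11]. Write $S=\sin^2\frac\theta2$, $\rho=(1+|\Lambda|)^{1/2}$ and $r_0=1/(2\tau_0)$.

**Lemma 9.** *Suppose that $|\Lambda|\le r_0$, or that $\operatorname{Re}\Lambda\ge0$, $\tau\ge\frac34$ and $\delta^2\Lambda\to0$. There are matrices $\mathcal M,G,R$, analytic in $\Lambda$, such that a $\Lambda$ with $\operatorname{Re}\Lambda\ge0$ is a Bloch eigenvalue exactly when*

$$N=(\kappa\Lambda-G)\mathcal M+(1+b\Lambda)R \tag{14}$$

*is singular. They have the following properties.*

1. *$\mathcal M=M+o(\rho)$, $R=I+o(1)$ and $G=O(1)+o(\kappa)$. For bounded $\Lambda$, $G=G_0+o(1+E)$.*
2. *They are analytic in $\theta$, and these estimates also hold for complex $|\theta|\le1$. They are real for real arguments. Changing the sign of $\theta$ conjugates them by $\operatorname{diag}(1,-1)$.*
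3. *At $\theta=0$ they are diagonal, with entries labelled $e,o$. The breathing mode is $N_e=0$. Moreover $\mathcal M_e(0)=O(\eta)$ and $N_o(0)=0$.*
4. *At $\theta=\pi$ they are diagonal, and the second entry is the rocking mode. For bounded $\Lambda$, that entry of $G$ is $g+\frac12l^2X_d+o(1+X_d)$.*

**Proof.** Write $\psi=m\Psi$, so that $-\Psi_{xx}+\Lambda\Psi+\phi=0$. If $m=0$ and $\operatorname{Re}\Lambda\ge0$, then $\Lambda>0$ and $\psi=0$, and we define $\Psi$ by this equation.

On each plateau, split the solution into its even $(+)$ and odd $(-)$ parts. On a half-plateau write $\phi=aq+\chi$ with $\chi(0)=0$, and put $y=\Psi(0)$. Then

$$(z+H)\chi=2u^2(m\Psi+\eta aW)-zaq,\qquad-\Psi_{tt}+\Lambda\Psi+aq+\chi=0. \tag{15}$$

At $t=t_k$ we have $\delta^2\chi_t=an_k$ and $\Psi_t=0$ in the even case, and $\chi=\Psi=0$ in the odd case.

*The flux of $\Psi$.* Normalize $|a|+\rho\|\Psi\|=1$. Since $|m|\le C\rho^2$ and $\delta\rho\to0$, Lemma 6 with (9) and (10) gives $\|\chi\|=O(\rho)$. In the variable $\rho t$, the second derivative of $\rho\Psi$ is thus a bounded function plus a term of bounded mass. That term has mass $a/2+o(1)$ and concentrates at $0$. Hence $\Psi_t=O(1)$.

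Rescaling the first equation by $\delta$ now shows that $\chi=2u^2m\Psi+o(\rho)$ at distances $\gg\delta$ from both ends. Consequently every local limit of $\rho\Psi$, in the variable $\rho t$, solves

$$f''=\lim(\mu_k^2/\rho^2)\,f$$

on an interval, half-line or line, with the limiting boundary conditions. With zero data its only bounded solution is zero. Indeed, for bounded $\rho$ we have $\operatorname{Re}\mu_k^2\ge-1>-\pi^2/k^2$. For $\rho\to\infty$ the coefficient is nonzero and has nonnegative real part.

It follows that $\rho\|\Psi\|\le C(|a|+\rho|y|)$. By the Fredholm alternative, (15) is uniquely solvable for each $(a,y)$, analytically in $\Lambda$. Identifying the limit near $t=0$ gives

$$-\Psi_t(0)=\big(\sigma_k^\pm+o(\rho)\big)y+\big(\tfrac12+o(1)\big)a,\qquad\sigma_k^+=\alpha_k,\quad\sigma_k^-=\beta_k. \tag{16}$$

*The flux of $\chi$.* Let $(z+H)Y=0$ and $Y(0)=1$, with the homogeneous condition at $t_k$. By Lemma 6, $Y=4p(t/\delta)+o(1)e^{-t/2\delta}$. Multiply the first equation of (15) by $Y$ and integrate.

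On either half-line $\int p^2=\frac1{12}$. Also $3\int U^2p$ equals $\gamma_d=\frac18$ on the gap side and $\gamma_l=\frac78$ on the mesa side. Using $|\Psi-y|\le Ct(|a|+\rho|y|)$, we obtain

$$\frac{3\delta}8\chi_t(0)=m\big[(\gamma_k+o(1))y+o(\rho^{-1})a\big]+\Big[\eta(\gamma_kg+o(1))-\frac{\tau\delta\Lambda}8(1+o(1))+\mathcal E_k^\pm\Big]a. \tag{17}$$

Here $\mathcal E_k^-=0$ and $\mathcal E_k^+=3n_kY(t_k)/(8\delta)=O(e^{-c/\delta})$. For bounded $\Lambda$,

$$\mathcal E_k^+=6\delta^{-1}e^{-k/\delta}(1+o(1))+o(\eta).$$

For $\eta\le\delta^2$ this follows from (10) and $Y(t_k)\sim8e^{-k/2\delta}$. For $\eta>\delta^2$ both sides are $o(\eta)$. All coefficients in (16) and (17) are analytic in $\Lambda$, and real for real $\Lambda$.

*Matching.* Let $\mathbf a,\mathbf y\in\mathbb C^2$ be the data at the interfaces $x_0$ and $1-x_0$. Data that are even on the mesa are multiples of $(1,1)$. Data that are even on the gap are multiples of $(1,e^{i\theta})$. In a suitable orthonormal basis the corresponding projections are $P_l$ and $P_d$.

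Since $u_x$ is smooth, the pieces form an eigenfunction exactly when the fluxes from the two sides of each interface sum to zero. Summing (16) and solving gives $\mathbf a=-\mathcal M\mathbf y$. Now sum (17), divide by $\eta$, and multiply by the inverse of the coefficient $I+o(1)$ of $\kappa\Lambda$. This gives $N\mathbf y=0$ and property 1.

The matrices depend on $\theta$ only through $P_d$, which gives property 2 and the diagonal forms. The rocking entry contains $\mathcal E_l^-=0$ and $\mathcal E_d^+$, which gives property 4.

For $\Lambda=a=0$ in the even case, $-\Psi_t(0)=-\int\chi=O(\eta)y$. Hence $\mathcal M_e(0)=O(\eta)$. Finally, the translation mode $(u_x,w_x)$ gives $N_o(0)=0$. ∎

We need two consequences. First, $M_0=M|_{\Lambda=0}$ satisfies $\operatorname{tr}M_0=1/g$ and $\det M_0=2S/g$. Also

$$\operatorname{tr}(G_0M_0)=1+S(dX_l+lX_d),\qquad \det G_0=g^2(1+SX_lX_d)+gE.$$

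Therefore

$$\det(I-G_0M_0)=ldS\,(1-X_l-X_d+SX_lX_d). \tag{18}$$

For $S>0$ the matrix $M_0^{-1}-g$ is positive definite, because $gM_0$ is positive definite with trace $1$. Multiply $X_l$ and $X_d$ by a common factor increasing from $0$. By (18), $M_0^{-1}-G_0$ first becomes singular when that factor is $1/X(\theta)$. So **$M_0^{-1}-G_0$ is positive definite if $X(\theta)<1$, and has a negative eigenvalue if $X(\theta)>1$.**

Second, let $X_l,X_d$ be bounded and $\theta\to0$, and put $\zeta=1+\kappa/g+|b|$. The determinant of $N$ is a quadratic form in $(1,\kappa\Lambda,b\Lambda)$ whose coefficients are bounded, analytic and even in $\theta$. Cauchy's estimates give, on $|\Lambda|\le r_0$,

$$\det N=N_eN_o+S\big[c_0+\zeta\Lambda c_1+\kappa^2\Lambda^2c_2+\zeta b\Lambda^2c_3\big]. \tag{19}$$

The $c_i(\Lambda)$ are bounded, analytic and real on the real axis. By (18) and the value of $\det M_0$,

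$$c_0(0)=ld(1-X_l-X_d)+o(1),\qquad c_2(0)=2/g+o(1).$$

Since $N_o(0)=0$, we also have

$$N_o=\Lambda\big[b-b_4+o(\zeta)+O(\zeta\Lambda)\big],\qquad b_4=g/6-\kappa/g. \tag{20}$$

## 4. Hopf bifurcation

### 4.1 Bounded $\kappa$

If $\kappa$ and $b$ are bounded, then $\tau\to1$ and $E\to0$. With $h_j=(\kappa\Lambda-g)\sigma_j+1+b\Lambda$, the determinant of $N$ converges to

$$\Delta(\Lambda,\theta)=(1-S)h_1h_4+Sh_2h_3. \tag{21}$$

The breathing and rocking entries converge to $h_1$ and $h_2$. This limit is the formal eigenvalue relation of [3], which was analysed there for large $\kappa$.

The partial fraction expansions of $\tanh$ and $\coth$ are

$$\alpha_k=\frac4k\sum_{n\ \rm odd}\frac{\mu^2}{\mu^2+n^2\pi^2/k^2},\qquad\beta_k=\frac2k+\frac4k\sum_{n\ \rm even}\frac{\mu^2}{\mu^2+n^2\pi^2/k^2}, \tag{22}$$

with $n\ge1$. They show that $\operatorname{Re}\sigma_j(i\omega)$ and $\omega\operatorname{Im}\sigma_j(i\omega)$ increase strictly to infinity. Hence $\operatorname{Re}h_j(i\omega)$ decreases strictly to $-\infty$, starting from $h_j(0)=1,l,d,0$ for $j=1,2,3,4$. So (8) defines $\omega_j$ and $b_j$ uniquely. They are continuous in $\kappa\ge0$ and $l$, and $b_j>0$ at $\kappa=0$.

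**Lemma 10.** *(a) For $j\le3$, $h_j$ has no zero in $\operatorname{Re}\Lambda\ge0$ if $b>b_j$. It has a zero in $\operatorname{Re}\Lambda>0$ if $b<b_j$.*

*(b) If $b>\max(b_1,b_2,b_3)$, then $b>b_4$, and the only zero of $\Delta$ with $\operatorname{Re}\Lambda\ge0$ and $0\le\theta\le\pi$ is $(0,0)$.*

**Proof.** (a) If $\kappa=0$ and $b\le0$, then $h_j(0)>0$ and $h_j(+\infty)=-\infty$, so there is a positive zero. Otherwise $h_j\sim2\kappa\Lambda^{3/2}$ at infinity, or $h_j\sim b\Lambda$ if $\kappa=0$. The curve $h_j(i\omega)$, $\omega>0$, crosses the imaginary axis exactly once, at $i\omega_j(b-b_j)$. The argument principle gives no zeros for $b>b_j$ and two for $b<b_j$.

(b) Suppose $l\le d$; otherwise exchange $l,d$ and $\sigma_2,\sigma_3$. All poles of $\sigma_2$ lie in $(-\infty,-\pi^2/d^2]$. Termwise comparison in (22) gives

$$\frac{\operatorname{Im}\sigma_2(i\omega)}\omega\ge\sigma_2'(0)-\frac{d^2}{\pi^2}\big(\operatorname{Re}\sigma_2(i\omega)-\sigma_2(0)\big).$$

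Here $\sigma_2(0)=2/l$ and $\sigma_2'(0)=l/6+d/2$. At $\omega_2$ we have $\operatorname{Re}\sigma_2\le1/g=2/l+2/d$. Thus

$$b_2\ge g\Big[\frac l6+\Big(\frac12-\frac2{\pi^2}\Big)d\Big]-\frac\kappa g>b_4. \tag{23}$$

So $h_4'(0)=b-b_4>0$. Since $\operatorname{Re}h_4(i\omega)<0$ for $\omega>0$, the argument principle shows that $h_4/\Lambda$ has no zero in $\operatorname{Re}\Lambda\ge0$.

For intermediate $\theta$ we adapt the convex-direction argument of robust control [15]. Let $\Theta=\mu^{-2}\sinh(\mu l)\sinh(\mu d)$. The functions $f_0=\Theta h_1h_4$ and $f_1=\Theta h_2h_3$ are entire of order $\frac12$. Their zeros lie in the open left half-plane, apart from the zero of $f_0$ at the origin. By Hadamard factorization, $\operatorname{Re}(f_i'/f_i)>0$ at every $i\omega\ne0$.

Since $\beta_k-\alpha_k=2\mu/\sinh(\mu k)$, we have

$$f_1-f_0=\Gamma:=4(\kappa\Lambda-g)^2,\qquad\text{and}\qquad \operatorname{Re}(\Gamma'/\Gamma)\le0\ \text{ on }i\mathbb R.$$

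So $f=f_0/\Gamma$ satisfies $\operatorname{Re}(f'/f)>0$ and $\operatorname{Re}(f'/(f+1))>0$ at every $i\omega\neq0$. A zero of $\Delta$ there with $0<S<1$ means $f=-S$. The two inequalities would then give $\operatorname{Re}f'$ both signs, which is impossible.

Also $\Delta(0,\theta)=ldS>0$. Zeros in the right half-plane are bounded uniformly in $S$, because all the $h_j$ have the same asymptotics. Their number is therefore constant for $0<S\le1$, and it is zero at $S=1$. ∎

**Proof of Corollary 4.** Here $l\le\frac14$, and by continuity we may take $\kappa=0$. With $y=k\sqrt{\omega/2}$ and $\mu^2=i\omega$,

$$|\tanh(\mu k/2)|^2=\frac{\cosh y-\cos y}{\cosh y+\cos y}.$$

This is at most $1$ for $y\le\pi/2$. For $y\ge\pi/2$ it lies in $[\frac34,\frac43]$, since $|\cos y|/\cosh y\le\sqrt2e^{-3\pi/4}<\frac17$.

At $\omega_3$ we have $d\sqrt{\omega_3/2}\ge\pi/2$. Otherwise (22) would give

$$\operatorname{Re}\sigma_3\le\frac2d+\Big(\frac l2+\frac d6\Big)\frac{\omega_3}2<\frac3d<\frac1g.$$

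Hence $|\sigma_j(i\omega_j)|^2\le\frac{16}3\omega_j$ for $j=1,3$. Using $\operatorname{Re}\sigma_j=1/g$, we get

$$b_j=\frac{g^2\operatorname{Re}\sigma_j\operatorname{Im}\sigma_j}{\omega_j}\le\frac83g^2=g\cdot\frac43ld.$$

Finally, $\frac43ld-\frac l6\le\frac76ld\le\frac7{24}d<(\frac12-\frac2{\pi^2})d$. By (23), $b_2>\max(b_1,b_3)$. The other statements follow from the proof of Theorem 3, which treats each mode separately. ∎

### 4.2 Large $\kappa$ or $b$

For large $\kappa$ the damping of the breathing mode can be exponentially smaller than its frequency. We detect its sign by using the fact that all error terms are real on the real axis.

**Lemma 11.** *Let $\kappa+|b|\to\infty$.*

*(a) If $b\ge b_H+\nu(1+E)$, the breathing mode has no eigenvalues $\Lambda\to0$ with $\operatorname{Re}\Lambda\ge0$. If also $X_l+X_d\le1-\nu/2$, the same holds for Bloch modes with $0<\theta\to0$.*

*(b) If $b\le b_H-\nu(1+E)$, the breathing mode is unstable.*

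**Proof.** Write $\mathcal M_e=\mathcal M_e(0)+\Lambda J(\Lambda)$. Then $J(0)=\frac12+sl+o(1)$. If $s\to0$, then $J'(0)\to-\gamma$, where

$$\gamma=\frac{l^3+d^3}{24}=\frac{1-3ld}{24}.$$

Note that $b_H=\frac12(g+E)-2\gamma$, that $\eta E\to0$, and that $\kappa\mathcal M_e(0)=O(\delta)$.

For the Bloch modes in (a), $\Lambda\ne0$ by (19), and $N_o=\zeta\Lambda(1+o(1)+O(\Lambda))$ by (20). Divide (19) by $N_o$, absorbing the last factor into the $c_i$. For the breathing mode, use $N_e$ itself and set $S=0$. In both cases the equation, on a small fixed disc, is

$$\frac{Sc_0}{\zeta\Lambda}+T_0+\Lambda T_1+\kappa\Lambda^2J=0. \tag{24}$$

The functions $T_i$ are analytic and real on the real axis. With

$$t_0=b-(g+E)J(0)+\frac{2S\kappa^2}{g\zeta},\qquad \Sigma=1+E+|b|+\frac{S\kappa^2}\zeta,$$

they satisfy $T_0=1+o(1)$, $T_1=O(\Sigma)$ and $T_1(0)=t_0+o(\Sigma)$.

Put $t_1=t_0+2\gamma$. We claim that $t_1\ge c\Sigma$ in (a) and $t_1\le-c\Sigma$ in (b). This is clear if $|b|\gg1+E$. Otherwise $s=b\eta\to0$, and $t_1=b-b_H+2S\kappa^2/(g\zeta)+o(1+E)$.

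(a) The first term of (24) tends to zero. If it did not, then $\zeta\Lambda=O(S)\to0$. The last two terms would vanish in the limit, and the real part of (24) would be at least $1-o(1)$. Hence

$$1+t_1\Lambda+\kappa J(0)\Lambda^2=o(1+t_1|\Lambda|+\kappa|\Lambda|^2).$$

In particular $\Lambda\neq0$. Multiply by $\bar\Lambda/|\Lambda|$. The real part gives $\operatorname{Re}\Lambda=o(|\Lambda|)$ and $t_1|\Lambda|=o(1+\kappa|\Lambda|^2)$. The imaginary part then gives $\kappa J(0)|\Lambda|^2\to1$.

Thus $\kappa\to\infty$ and $\Sigma=o(\sqrt\kappa)$. Consequently $s\to0$ and $\Lambda\sim\pm i\sqrt{2/\kappa}$.

Now take the imaginary part of (24) and divide by $\operatorname{Im}\Lambda$. Expanding in real Taylor series, the four terms contribute, in order,

$$O(S),\qquad o(1),\qquad t_0+o(\Sigma),\qquad \kappa\operatorname{Re}\Lambda\,(1+o(1))+2\gamma+o(1).$$

Therefore

$$\kappa\operatorname{Re}\Lambda\,(1+o(1))=-t_1+o(\Sigma), \tag{25}$$

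which contradicts $\operatorname{Re}\Lambda\ge0$.

(b) If $\Sigma=o(\sqrt\kappa)$, then $N_e(\hat\Lambda/\sqrt\kappa)\to1+\hat\Lambda^2/2$. Hurwitz's theorem gives a zero $\Lambda\sim i\sqrt{2/\kappa}$, and (25) gives $\operatorname{Re}\Lambda>0$.

Otherwise $\Sigma\to\infty$, and $N_e(\hat\Lambda/|t_0|)\to1-\hat\Lambda+a\hat\Lambda^2$ for some real $a$. This polynomial has a zero with positive real part, and Hurwitz's theorem applies again. ∎

## 5. Coarsening, and proof of Theorems 2 and 3

If either theorem fails, it fails along a sequence with $\delta,\eta\to0$. In Theorem 2 we may take $\kappa\to\infty$. In Theorem 3, $\kappa$ is bounded and $X_l,X_d\to0$.

**Instability in Theorem 2.** By Lemma 11(b) we may assume that $b\ge-1$ and $X^*>1+\nu$.

For $K\ge2$, choose an admissible $\theta\to\theta_*>0$ with $X(\theta)>1+\nu/2$. If $K$ is bounded, take $\theta=\pi/K$. If $K\to\infty$, any small fixed $\theta_*$ will do, because

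$$\tfrac12\big(1+\cos\tfrac\theta2\big)(X_l+X_d)\le X(\theta)\le X_l+X_d.$$

For $K=1$ use the rocking entry, for which $M_0^{-1}-G_0=\frac12l^2(1-X_d)$.

Let $\vartheta=1+\|G_0\|$, computed for the chosen mode, and put $\Lambda=\vartheta\hat\Lambda/\zeta$. Since $\vartheta/\zeta\to0$,

$$\vartheta^{-1}N\mathcal M^{-1}\to\hat\Lambda P+Z,\qquad P=\lim\frac{\kappa+bM_0^{-1}}\zeta,\quad Z=\lim\frac{M_0^{-1}-G_0}\vartheta.$$

Both limits are real symmetric. The matrix $P$ is positive definite, and $Z$ has a negative eigenvalue by the criterion following (18). So $\det(\hat\Lambda P+Z)$ has a positive zero. Hurwitz's theorem gives an unstable eigenvalue.

**Instability in Theorem 3.** If $b\to-\infty$, use Lemma 11(b). If $b$ is bounded, apply Lemma 10(a) and Hurwitz's theorem to the breathing or rocking mode. For the statement about $b_3$, take $K\to\infty$ and $\theta=\pi(K-1)/K$, so that $\det N\to h_2h_3$.

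**Stability in both theorems.** Suppose that some admissible mode has an eigenvalue with $\operatorname{Re}\Lambda\ge0$. Since $b$ is bounded below, Lemmas 8 and 9 apply. Write $b_\pm=\max(\pm b,0)$. There are three cases.

*Case 1: $|\Lambda|\ge c$ and $\kappa+b+|\Lambda|\to\infty$.* By (22) and the asymptotics $\alpha_k,\beta_k\sim\mu_k$, the Hermitian part of $M$ is at least $c\rho$, while $\|M\|\le C\rho$. Lemma 9 gives

$$N/\Lambda=\kappa M+b_++o(\kappa\rho+b_+)+O(b_-+\rho^{-1}).$$

The last term is also $o(\kappa\rho+b_+)$. This is clear unless $\kappa\to0$. In that case $b\ge c$, because $b_j>0$ at $\kappa=0$. So $N$ is invertible, a contradiction.

*Case 2: $\Lambda\to0$ and $\kappa+b\to\infty$.* Lemma 11(a) excludes the breathing mode. It also excludes $\theta\to0$, since then $K\to\infty$ and $X^*=X_l+X_d+o(1)$.

For the remaining modes $M_0$ is uniformly positive definite. So is $Z=M_0^{-1}-G_0$, because $X(\theta)\le X^*$ and $X_d\le X^*$. We have

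$$N\mathcal M^{-1}=\Lambda(\kappa+b_+M_0^{-1})+Z+o(1+\zeta|\Lambda|).$$

Since $\operatorname{Re}\Lambda\ge0$, the numerical range of the main term lies at distance at least $c(1+\zeta|\Lambda|)$ from zero. Again $N$ is invertible.

*Case 3: $\kappa$, $b$ and $\Lambda$ are bounded.* This occurs only in Theorem 3. Lemma 10(a) excludes the breathing and rocking modes, which settles $K=1$. For the other modes, Lemma 10(b) forces $(\Lambda,\theta)\to(0,0)$. Then (19) and (20) give

$$\Lambda\,(b-b_4+o(1))+S\,(ld+o(1))=0.$$

Since $b-b_4\ge c$ and $S>0$, we get $\operatorname{Re}\Lambda<0$. This contradiction completes the proof. ∎

## 6. Turing analysis

Let $\delta_1,\eta_1$ be the values in (2) for $K=1$. Put $\hat\varepsilon=\delta_1^2\eta_1=\varepsilon/B$ and $a=1-2l^2$. A perturbation $e^{\lambda t}\cos(j\pi x)$ of the uniform state $u=l$, $v=1/(2l)$ satisfies

$$(\tau\lambda+n+\hat\varepsilon-a)(\lambda+n)+(1-a)(s\lambda+\hat\varepsilon)=0,\qquad n=j^2\pi^2\delta_1^2.$$

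The uniform state is therefore Turing unstable exactly when, for some $j\ge1$,

$$(1-a)s>a-\hat\varepsilon>n+(1-a)\hat\varepsilon/n. \tag{26}$$

**Proof of Corollary 5.** (a) Take $\eta_1=\delta_1^{3/2}$, $a=\eta_1/100$ and $s=3\eta_1/200$, and let $\delta_1\to0$. For $j=4$, the right side of (26) is $\eta_1/(16\pi^2)+o(\eta_1)$. So (26) holds.

For $K=1$ we have $\kappa\to\infty$, $E\to0$ and $l\to1/\sqrt2$. Hence

$$b_H\to\frac{\sqrt2-1}4-\frac1{12}>0.02>0.015=b,$$

and the mesa is unstable by Theorem 2.

(b) By (26), $s\ge c\max(\hat\varepsilon^{1/2},\delta_1^2)$. If $\delta_1\le\hat\varepsilon^{1/8}$, take $K=\lceil\hat\varepsilon^{1/8}/\delta_1\rceil$. Then $\hat\varepsilon^{1/8}\le\delta\le2\hat\varepsilon^{1/8}$ and $\eta=\hat\varepsilon/\delta^2\le\hat\varepsilon^{3/4}$. So $b\to\infty$ and $X_l,X_d\to0$, and Theorems 2 and 3 give stability.

If $\delta_1>\hat\varepsilon^{1/8}$, take $K=\frac12$ in (2) and (3). This is the solution with one interface, whose only mode is the breathing mode. Now $\eta\le4\hat\varepsilon^{3/4}=o(s)$ and $\eta E=O(e^{-c/\delta_1})=o(s)$, so $b\gg1+E$. Cases 1 and 2 of Section 5 give stability. ∎

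The example in (a) lies in the range of $D$ for which [3] gave a negative answer. That calculation tested the mode $\cos2\pi x$, whereas the example uses $\cos4\pi x$.

## 7. Discussion

Theorems 2 and 3 cover all small $\delta$ and $\eta$. They locate the stability boundary up to an arbitrarily small margin, with one exception. If $\kappa$ is bounded, $b_3>\max(b_1,b_2)$ and $2\le K<K_0$, our explicit bounds leave the interval between $\max(b_1,b_2)$ and $b_3$ undecided. There Lemma 9 reduces the question to the zeros of (21) at $\theta=\pi j/K$. We have not proved that these give a single threshold.

We have not determined whether the bifurcations are subcritical or supercritical, nor treated the limit $\tau\to\infty$.

The open problem in [3] was motivated by the possibility of chaos when no steady state is available. Corollary 5 shows that the two instabilities can coexist, but that a stable pattern with another number of interfaces is then always present.

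## Appendix A: proof of Lemma 7

For $U\equiv0$ or $1$, a solution proportional to $e^{ik\xi}$ with $k$ real requires

$$(\tau\lambda+1+k^2)(\lambda+k^2)+2U^2s\lambda=0.$$

This quadratic in $\lambda$ has positive coefficients, except that the constant term may vanish. It has no nonzero root with $\operatorname{Re}\lambda\ge0$. This proves the second claim. It also shows that the limiting systems at $\pm\infty$ are hyperbolic, so bounded solutions of (12) decay exponentially.

In this appendix norms and inner products are those of $L^2(\mathbb R)$. We have $H_0=Q^*Q$ with $Q=\partial_\xi-(1-2U)$. Put $z=\tau\lambda$ and

$$\chi=\bar z(\bar z+H_0)^{-1}\psi,\qquad r=Q\chi/\bar z,\qquad Z=pr.$$

Then $\psi=\chi+Q^*r$. Since $p'=(1-2U)p$, this gives

$$Z'=p(\chi-\psi). \tag{27}$$

Using $\phi=(z+H_0)^{-1}(2U^2\psi)$ and $Q(U^2\chi)=\bar zU^2r+2Up\chi$, we find

$$z\langle\phi,\psi\rangle=\langle2U^2\psi,\chi\rangle=2\|U\chi\|^2+2z\|Ur\|^2+4\int UZ\bar\chi.$$

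Test the second equation of (12) with $\psi$ and take real parts. The result is

$$\frac1\tau\|\psi'\|^2+\operatorname{Re}\lambda\,\big(\|\psi\|^2+2s\|Ur\|^2\big)+\frac s\tau\,\mathcal F=0, \tag{28}$$

where

$$\mathcal F=\int\big(|\psi'|^2+2U^2|\chi|^2+4U\operatorname{Re}(Z\bar\chi)\big).$$

We claim that $\mathcal F\ge0$. The constraint (27) has real coefficients, so it suffices to consider real functions. For these,

$$\begin{aligned}
&\psi'^2+2U^2\chi^2+4UZ\chi+\Big[-4U\psi Z+\frac{2(2U-1)(1+U)}{1-U}Z^2\Big]'\\
&\quad=(\psi'-2UZ)^2+2U^2\big(\chi-(1-U)\psi+(1+2U)Z\big)^2+2U^2(1-U^2)\Big(\psi+\frac{1-2U}{1-U}Z\Big)^2 .
\end{aligned}$$

Indeed, by (27) and $U'=U(1-U)$, both sides expand to

$$\begin{aligned}
&\psi'^2-4U\psi'Z+2U^2\chi^2-4U^2(1-U)\chi\psi+4U^2(1+2U)\chi Z\\
&\qquad+4U^2(1-U)\psi^2-8U^3\psi Z+\frac{4U^2(2-U)}{1-U}Z^2 .
\end{aligned}$$

The bracket vanishes at $\pm\infty$, because $Z=U(1-U)r$ with $r\in H^1$. Integrating gives $\mathcal F\ge0$.

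All terms in (28) are now nonnegative, so $\psi=0$. Since $z+H_0$ is invertible, $\phi=0$. ∎
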